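# Dispersive guarding without holes: sharp thresholds and optimal inapproximability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Dispersive Art Gallery Problem asks for vertex guards that see a polygon and are as far apart as possible. Fekete et al. proved that deciding dispersion 4 is NP-complete for office-like polygons and polyominoes with holes, under r-visibility. We strengthen this in two ways. First, the problem is hard without holes, from dispersion 4 in polyominoes and from dispersion 5 in integral office-like polygons. The value 5 is best possible, because we prove that 4 is always achievable in the hole-free case. Second, beating the worst-case guarantee is NP-hard even if the polygon is promised to admit arbitrarily large dispersion.

## 1. Introduction

Two points of an orthogonal polygon $P$ *see* each other if the axis-parallel rectangle they span lies in $P$. A *guard set* is a set of vertices that together see $P$. Its *dispersion* is the least geodesic $L_1$-distance between two of its members, or $\infty$ for a single guard. Let $\operatorname{disp}(P)$ be the largest dispersion of a guard set.

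An *office* (office-like polygon [2, 3]) is a connected union of closed axis-parallel rectangles, called *rooms* and *corridors*. Rooms are pairwise disjoint, and so are corridors. Each corridor meets exactly two rooms. It meets them in two opposite sides, its *mouths*, and each mouth lies in the relative interior of a wall of its room. Thus the vertices of an office are the corners of its rectangles. An office is hole-free exactly when its rooms and corridors form a tree.

An office is *integral* if its coordinates are integers. It is *unit-separated* if its coordinates are rational and its vertices are pairwise at distance at least 1, which is the normalisation used in [3]. A *polyomino* is an orthogonal polygon with integer coordinates.

### Previous results

Rieck and Scheffer [4] compute a guard set of dispersion at least 3 in every hole-free polyomino. They prove that deciding $\operatorname{disp}\ge5$ is NP-complete for polyominoes with holes, and they solve tree-shaped polyominoes optimally.

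Fekete, Kobbe, Krupke, Mitchell, Rieck and Scheffer [3] prove the following.

- Deciding $\operatorname{disp}\ge4$ is NP-complete for integral offices with holes (their main theorem) and for polyominoes with holes. Dispersion 3 can always be achieved in integral offices, in polynomial time.
- In unit-separated offices with holes, dispersion 2 is always achievable, and deciding $2+\varepsilon$ is NP-complete.
- Hole-free *independent* offices, in which no vertex of one corridor guards another corridor, can be solved in polynomial time. They ask whether independence can be dropped.

To our knowledge, neither hardness for hole-free polygons nor an inapproximability gap beyond those implied by these thresholds was known.

### New results

Fix a rational $\varepsilon\in(0,1]$, and consider the following classes and thresholds $\tau$.

| | Class | $\tau$ | Always achievable |
|---|---|---|---|
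| I | integral offices, holes allowed | $3$ | 3, by [3] |
| II | hole-free polyominoes | $3$ | 3, by [4] |
| III | hole-free integral offices | $4$ | 4, by Theorem 2 |
| IV | hole-free unit-separated offices | $3+\varepsilon$ | 3, by Theorem 2 |

**Theorem 1.** *For each of the four classes and every integer $L>\tau$, it is NP-hard to distinguish $\operatorname{disp}(P)\ge L$ from $\operatorname{disp}(P)\le\tau$. The reduction runs in time polynomial in the size of the input formula and in $\log L$. The number of vertices of $P$ does not depend on $L$.*

**Theorem 2.** *Every hole-free integral office has a guard set of dispersion at least 4. Every hole-free unit-separated office has one of dispersion at least 3. These sets can be computed in polynomial time, and they have minimum cardinality among all guard sets.*

The decision problem is in NP [3], so we obtain the following.

**Corollary 3.**

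1. *Fix a rational $\ell$. In classes I, II and IV, the answer to "$\operatorname{disp}(P)\ge\ell$?" is always yes if $\ell\le3$, and the question is NP-complete if $\ell>3$. In class III the same holds with 4 in place of 3.*
2. *Unless P = NP, none of the four classes admits a polynomial-time constant-factor approximation. With coordinates in binary, none admits a $2^{n^c}$-approximation for any constant $c$, where $n$ is the number of vertices.*

For the last statement, take $L>4\cdot 2^{n^c}$.

Row I widens the known gap for integral offices from "3 versus 4" to "3 versus $L$". Row II removes the holes from the polyomino result of [3] at the same threshold. Rows III and IV answer the question of [3] in the negative, unless P = NP.

The instances of [3] can also be made independent (offices) or thin (polyominoes), and ours are neither. For hole-free offices, independence cannot be retained unless P = NP, by the algorithm of [3].

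We borrow two ideas from [3, 4]: a small feature can forbid a nearby vertex, and a corridor guarded from either end can carry a bit. The new ingredient is a layout in which all signals cross inside one hall and the intended solution never has two guards close together.

## 2. A normal form for formulas

We reduce from Planar Monotone Rectilinear 3-SAT, which is NP-complete [1]. Each clause has only positive or only negative literals. The formula comes with a crossing-free drawing in which the variables lie on a line, positive clauses lie above it, and negative clauses lie below it.

A *block formula* has ordered variables $z_1,\dots,z_N$ and two families of subsets of $\{1,\dots,N\}$, the *upper* and *lower blocks*. An upper block $K$ is one of the following:

- a *clause*, which requires $\bigvee_{i\in K}z_i$;
- a *fork* $K=\{i-1,i,i+1\}$, which requires $(z_{i-1}\vee z_i)\wedge(z_i\vee z_{i+1})$.

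Lower blocks are defined in the same way with all variables negated. Blocks on the same side must be disjoint and must not *interleave*: there are no $i<j<k<l$ with $i,k$ in one block and $j,l$ in another. Consequently:

> $(*)$ If $K\ne K'$ are on the same side and some element of $K'$ lies strictly between $\min K$ and $\max K$, then $\min K'>\min K$.

**Lemma 4.** *Satisfiability of block formulas is NP-hard.*

*Proof.* On each side, the drawing orders the variable occurrences from left to right, consistently with the order of the variables, so that no two clauses interleave. We maintain this property.

Suppose a variable $u$ carries at least two of the original positive occurrences. Insert new variables $q,p,r,u',u''$, in this order, directly after $u$. Move the leftmost of these occurrences to $u'$ and the others to $u''$. Add

- the upper clauses $u\vee r$ and $q\vee p$;
- the lower clause $\neg q\vee\neg u''$;
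- the lower fork $(\neg p\vee\neg r)\wedge(\neg r\vee\neg u')$.

These constraints give
$$u'\Rightarrow\neg r\Rightarrow u,\qquad u''\Rightarrow\neg q\Rightarrow p\Rightarrow\neg r\Rightarrow u.$$
They are satisfied by $p=u'=u''=u$ and $q=r=\neg u$. So satisfiability is preserved. On each side, the new occurrences are consecutive in the order and the two new blocks are nested, so no interleaving arises.

Treat negative occurrences symmetrically, and repeat until no variable carries two original occurrences of the same sign. This takes linearly many steps.

On a given side, no variable lies in two new blocks, or in both a new block and an original clause. Hence the final blocks on each side are disjoint. Members of a fork carry at most one original occurrence and are never split, so forks remain consecutive. ∎

## 3. The construction

Given a block formula and $L$, put
$$M=L+10,\qquad W=10M,\qquad H=(N+1)M,\qquad Z=H+2M.$$
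The polygon is a horizontal hall. Each variable is a vertical line of sight across the hall, and each constraint is a horizontal line of sight along it. The construction is the same for all four classes except for one small device, the lock.

### 3.1 Locks

A lock will forbid a guard at a vertex $v$ on a horizontal wall of a room. Reflect and translate so that $v=(0,0)$, the room lies below the $x$-axis, and the lock is to be placed to the right of $v$. For class III, take $\varepsilon=1$.

| Class | Rectangles added | Standard guards |
|---|---|---|
| I | corridors $[2,M]\times[0,1]$ and $[M+1,M+2]\times[0,1]$; room $[1,M+3]\times[1,2]$ | $(2,1)$, $(M+1,1)$ |
| II | niche $[1,2]\times[0,1]$ | $(1,1)$ |
| III, IV | corridor $[1+\varepsilon,2+\varepsilon]\times[0,1]$; room $[\varepsilon,3+\varepsilon]\times[1,2]$ | $(1+\varepsilon,1)$ |

The corridors or niche of a lock are its *slots*. Each lock lies in $(0,M+3]\times[0,2]$, and each of its rectangles contains a standard guard.

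### 3.2 Chimneys

A chimney is attached at a corner of a room. Reflect and translate so that the corner is the origin and the room lies to its lower right. Let the local line $y=\eta$ be the global line $y=Z$ for a top corner, or $y=-Z$ for a bottom corner. The chimney consists of

- a corridor $[1,w]\times[0,\eta]$, the *shaft*;
- a room $[-2M,w+2M]\times[\eta,\eta+M]$, the *attic*;
- three locks, at the shaft corners $(w,0)$, $(1,\eta)$ and $(w,\eta)$, each placed on the side away from the shaft.

The fourth shaft corner, $(1,0)$, is the *post*. We take $w=M$ unless stated otherwise.

### 3.3 Modules

A **variable module** with *upper level* $t$ and *lower level* $b$ consists of the following rectangles.

| Rectangle | Coordinates |
|---|---|
| corridor (the *gate*) | $[0,1]\times[-b,t]$ |
| room $R_1$ | $[1,W]\times[-b-1,t+1]$ |
| corridor $D_1$ | $[W,W+1]\times[-b,t]$ |
| room $R_2$ | $[W+1,2W-1]\times[-b-1,H]$ |
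| corridor $D_2$ | $[2W-1,2W]\times[-b,H-1]$ |

It has two *paired* chimneys. One is at the top-left corner of $R_1$. The other, with $w=3M$, is at the bottom-left corner of $R_1$. Their posts are $(2,t+1)$ and $(2,-b-1)$. The module also has three *forced* chimneys, at the top-right corner of $R_1$ and at both bottom corners of $R_2$.

A right-facing **upper tester** of (upper) level $s$ consists of the following rectangles.

| Rectangle | Coordinates |
|---|---|
| corridor (the *passage*) | $[0,2W]\times[1-H,s-4]$ |
| front room | $[2W,3W-1]\times[-H,s+1]$ |
| corridor (the *door*) | $[3W-1,3W]\times[1-H,s]$ |
| corridor (the *slit*) | $[W,2W]\times[s-1,s]$ |
| back room | $[1,W]\times[s-3,s+1]$ |

It has three forced chimneys, at the top-right corner of the back room and at both top corners of the front room. Left-facing testers are obtained by reflection in the line $x=3W/2$. Lower testers are obtained by reflection in the $x$-axis.

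### 3.4 Assembly

If $i$ lies in an upper block $K$, let $t_i=M\min K$, increased by 1 if $i$ is the first element of a fork. If $i$ lies in no upper block, let $t_i=Mi$. Define $b_i$ in the same way from the lower blocks. Variable $z_i$ gets a variable module with levels $t_i$ and $b_i$.

Each block $K$ gets testers on its own side. With $h=M\min K$:

- a clause gets a right-facing tester of level $h$;
- a fork gets a right-facing tester of level $h+1$ and a left-facing tester of level $h$.

Arrange the modules from left to right in groups $i=1,\dots,N$. Group $i$ consists, in order, of

1. the right-facing testers of the blocks with minimum $i$;
2. the module of $z_i$;
3. the left-facing testers of the forks with maximum $i$.

Between consecutive modules, and at both ends, insert a room of width $W$ and $y$-range $[-H-M,H+M]$, called a *lobby*. The end corridors of each module open into the adjacent lobbies. Modules are translated only horizontally, and the side walls of the lobbies lie at multiples of $W$. Call the resulting polygon $P$.

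**Validity.** The $x$-range of a chimney is that of its attic. In module coordinates these ranges are:

- variable module, top: $[1-2M,3M+1]$, $[7M,12M]$;
- variable module, bottom: $[1-2M,5M+1]$, $[8M+1,13M+1]$, $[17M-1,22M-1]$;
- tester: $[7M,12M]$, $[18M,23M]$, $[27M-1,32M-1]$.

An attic overhangs its module by at most $2M$, and lobbies have width $10M$. So chimneys on the same side of the $x$-axis have $x$-ranges more than $M$ apart. Attics and their locks lie in $|y|\ge Z-2>H+M$. Each shaft and its remaining lock lie directly above or below the room carrying them. Hence the rectangles meet only as intended, and every mouth is interior to a wall.

Except in the locks of class I, the rectangles are glued in a tree pattern, so $P$ is hole-free in classes II–IV. All coordinates are integers in classes I–III. In class IV, all $y$-coordinates are integers, and vertices on a common horizontal line are at least 1 apart. Thus $P$ belongs to the required class. It has $O(N)$ vertices and coordinates of magnitude $O(NL)$.

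## 4. Proof of Theorem 1

### 4.1 Dispersion greater than τ yields a satisfying assignment

Let $C$ be a vertical corridor or niche with centre $p$. The *beam* of $C$ is the rectangle whose $x$-range is that of $C$ and whose $y$-range is that of the maximal vertical segment in $P$ through $p$. Beams of horizontal corridors are defined symmetrically.

If $q$ sees $p$, then the two sides through $p$ of the rectangle they span lie in $P$. So $q$ lies in the beam. Hence **every guard set meets every beam**.

**Lemma 5.** *The only vertices in the beam of a slot or of a forced shaft are its own four corners. The only vertices in the beam of an upper paired shaft are corners of the two paired shafts.*

*Proof.* Follow such a beam in both directions. In an attic or in the room of a lock, it ends on the opposite wall, away from the corners. In a niche, it ends at the closed side.

In the room carrying the chimney, the beam reaches the opposite wall at distance at least 1 from the room's corners. Except for $R_1$, such rooms have no other vertices on that wall. In $R_1$, the shafts and locks lie in the following $x$-ranges.

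- Top wall: the paired shaft in $[2,M+1]$, its lock in $(M+1,2M+4]$, and the forced shaft with its lock in $[8M-3,10M-1]$.
- Bottom wall: the paired shaft in $[2,3M+1]$ and its lock in $(3M+1,4M+4]$.

So the beams under consideration end on a vertex-free part of the wall, except those of the upper paired shaft and its lock. These continue through the lower paired shaft to the far wall of its attic. The beams of the lock stay strictly between the sides of that shaft. The beam of the upper shaft meets only its two left corners. ∎

Let $G$ be a guard set of dispersion greater than $\tau$. Call the following vertices *dead*:

- all corners of slits and of the corridors $D_1$;
- the two bottom corners of each $D_2$;
- the two top corners of the door of an upper tester, and the two bottom corners of the door of a lower tester.

**Lemma 6.** *$G$ contains no dead vertex. It does not contain both a top corner and a bottom corner of the same gate.*

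*Proof.* We first show that no locked vertex $v$ is in $G$. By Lemma 5, every slot has a guard on one of its corners. In classes II–IV, all four corners of the slot are within distance $\tau$ of $v$, so $v\notin G$. In class I, the guard of the unit slot is within distance 3 of both $(M,0)$ and $(M,1)$. The guard of the wide slot is therefore $(2,0)$ or $(2,1)$, which is within distance 3 of $v$.

By Lemma 5 again, $G$ now contains every forced post, and at least one paired post of each variable module.

In the coordinates of §3.2, the post $(1,0)$ is at distance 2 from $(0,-1)$ and at distance 3 from $(0,-2)$. If a corridor of length 1 leaves the room with its top side at $y=-1$, the post is also at distance 3 from $(-1,-1)$.

Every dead vertex is one of these three points for a forced chimney:

- The chimneys at the two ends of a slit account for its four corners.
- The third chimney of a tester accounts for the dead corners of the door.
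- The forced chimney of $R_1$ accounts for the top corners of $D_1$.
- The chimneys of $R_2$ account for the bottom corners of $D_1$ and $D_2$.

In the same way, the upper paired post excludes both top corners of the gate, and the lower paired post excludes both bottom corners. ∎

Set $z_i$ true if and only if $G$ contains a top corner of its gate. By Lemma 6, a guard on a bottom corner of the gate implies that $z_i$ is false. The following property can be read off the coordinates.

> $(**)$ In a module of upper level $s$, every vertex with $0<y<H-1$ has $y\in[s-4,s+3]$. Each one with $y\in[s-2,s]$ is either dead or a top corner of a gate, at height $s$. Lobbies and lower testers contribute no vertices with $0<y<H-1$.

The mirrored statement holds for lower levels and bottom corners of gates. It therefore suffices to treat an upper block $K$.

Let $h=M\min K$. The modules of upper level $h$ or $h+1$ are exactly the testers of $K$ and the modules of its variables. Every other upper level differs from $h$ by at least $M-1$. By $(**)$, every vertex with $y\in[h-1,h+1]$ belongs to a module of $K$.

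Suppose $K$ is a clause. The beam of its slit contains a guard with $y\in[h-1,h]$. By $(**)$ and Lemma 6, this guard is a top corner of the gate of a variable in $K$. So $K$ is satisfied.

Suppose $K=\{i-1,i,i+1\}$ is a fork. The beam of its level-$h$ slit again contains a guard on a top corner of a gate, with $y\in[h-1,h]$. Since $t_{i-1}=h+1$, this gives $z_i\vee z_{i+1}$.

The centre of the other slit has height $h+\frac12$, whereas the gate of $z_i$ reaches only height $h$. So the beam of this slit ends at the lobby wall containing the left mouth of that gate. Its vertices are the top-left corner of that gate, together with vertices of the two level-$(h+1)$ modules that have $y\in[h,h+1]$. By $(**)$, the latter are dead or are top corners of the gate of $z_{i-1}$. This gives $z_{i-1}\vee z_i$.

Thus the formula is satisfiable.

### 4.2 A satisfying assignment yields dispersion at least L

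Given a satisfying assignment, place the following guards, in local coordinates.

1. The standard guards of all locks, the corner $(-2M,\eta+M)$ of every attic, and every forced post.
2. The top-left corner of every lobby, the point $(2W,H-1)$ of every variable module, and the points $(0,1-H)$ and $(3W,1-H)$ of every tester.
3. For a true variable, the gate corner $(0,t)$ and the lower paired post. For a false variable, the gate corner $(0,-b)$ and the upper paired post.

**Coverage.** A guard sees every rectangle in $P$ that contains it. Every rectangle of the construction contains a guard, except the slits, the corridors $D_1$, and one paired shaft per variable.

The gate guard sees $D_1$, because $[0,2W]\times[-b,t]\subseteq P$. Each paired post sees the opposite paired shaft, because that shaft extends across $R_1$ to a rectangle with the post as a corner.

For the slits, consider an upper block $K$ and let $h=M\min K$. Lower blocks are symmetric. Over their full width,

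- the module of $z_j$ contains the strip $0\le y\le t_j$;
- an upper tester of level $s$ contains the strip $0\le y\le s-4$;
- lobbies and lower testers contain the strip $0\le y\le H-1$.

Also, each slit extends horizontally through the front room and the door of its own tester.

Let $K$ be a clause. By $(*)$, we have $t_j\ge h$ whenever $\min K\le j\le\max K$. If such a group $j$ contains an upper tester of another block $K'$, then $j\in K'$, so by $(*)$ that tester has level at least $h+M$. Hence the slit of $K$ extends to a rectangle in $P$, with $y$-range $[h-1,h]$, that reaches the gate of $z_{\max K}$. This rectangle contains the top-left gate corner of every variable in $K$. One of these corners is a guard.

Let $K=\{i-1,i,i+1\}$ be a fork. Its three groups contain no other upper tester. The first slit therefore extends to the left side of the gate of $z_i$, and this extension contains the top-left gate corners of $z_{i-1}$ and $z_i$. The second slit extends leftwards to the same vertical line, and this extension contains the top-left gate corners of $z_i$ and $z_{i+1}$. Since the fork is satisfied, both slits are seen.

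**Dispersion.** Every guard is within $L_\infty$-distance 3 of a point of the grid $M\mathbb Z^2$. We check that different guards round to different grid points.

Within a chimney, the post and the guards of item 1 lie near distinct members of the following list, whose entries round to distinct grid points:
$$(0,0),\ (w,0),\ (w+M,0),\ (-M,\eta),\ (0,\eta),\ (w,\eta),\ (w+M,\eta),\ (-2M,\eta+M).$$
A gate guard rounds to the same point as the unused paired post, so we count it as that post.

Chimneys on the same side have $x$-ranges more than $M$ apart. Guards of chimneys on opposite sides round to heights of opposite signs.

Guards of item 2 round to pairwise distinct points at heights $\pm H$ or $H+M$. All other guards round to heights with $|y|\le H-M$ or $|y|\ge H+2M$.

So any two guards are at distance at least $M-6\ge L$. Together with Lemma 4 and §4.1, this proves Theorem 1. ∎

## 5. Proof of Theorem 2

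We place exactly one guard in each room. This is the minimum possible number (compare [2]), because a point of a room close enough to a corner is seen only from that room.

Assume there is at least one corridor. Root the tree of rooms, and place the root's guard on an endpoint of one of its mouths. We then proceed top-down.

Let $Q$ be a room with guard $g=(x_g,y_g)$, and let $C$ be the corridor from $Q$ to a child $R$. By a rotation, reflection and translation, we may assume that
$$C=[0,\lambda]\times[a,b],\qquad Q\text{ is to the left of }C,\qquad y_g\le(a+b)/2.$$
We call $[a,b]$ the *range* of $C$. If $y_g\ge a$, then $g$ sees all of $C$.

In a unit-separated office, every side of a rectangle has length at least 1, and two mouths of one room are at distance at least 1. Since the rooms form a tree, we get:

> (T) Rooms at tree distance 2 are at distance at least 3. Rooms at larger tree distance are at distance at least 5.

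### 5.1 Unit-separated offices

If $y_g<a$, place the guard of $R$ at $(\lambda,b)$. It sees $C$ and $R$. Its distance from $g$ is at least $\|g-(0,a)\|_1+\lambda+(b-a)\ge3$.

Otherwise $g$ sees $C$, and we use the top-right corner of $R$. It is at least 2 to the right of $g$ and at least 1 above $g$. All other pairs of guards are handled by (T).

### 5.2 Integral offices

**Lemma 7.** *In a hole-free integral office, two mouths of a room that are not on opposite walls are at distance at least 2.*

*Proof.* On adjacent walls, each mouth is at distance at least 1 from the common corner. Suppose two mouths on one wall are at distance 1. Let $C_1,C_2$ be their corridors, with $C_1$ no longer than $C_2$. The room at the far end of $C_1$ overhangs $C_1$ by at least 1 on each side, so it meets $C_2$. Then both corridors join the same two rooms, which is impossible in a tree. ∎

Process the rooms $Q$ in breadth-first order. Process the corridors from $Q$ to its children in order of non-increasing mouth length. In the coordinates above we have $y_g\le b-1$. Place the guard of $R$ as follows.

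**Rule 1.** If no guard placed so far sees all of $C$, use $(\lambda,b)$. In this case $y_g<a$. So $y_g$ lies outside the range of $C$, and the rule picks the end of the range farther from $y_g$.

**Rule 2.** Otherwise, let $u$ be the lowest vertex on the right wall of $R$ with height at least $\max\{b,y_g+2\}$. It exists because the top-right corner of $R$ has height at least $b+1$. Use $u$, with one exception: if $u$ is that corner and $u-(1,0)$ is an endpoint of a mouth on the top wall, use $u-(1,0)$.

Every room and every corridor is then seen. A guard placed by Rule 2 never lies on the mouth of $C$.

**Lemma 8.** *Suppose the guard of $R$ is placed by Rule 2, and let $C'$ be a corridor from $R$ to a child. Then $g$ sees all of $C'$ in each of the following cases.*

1. *The guard of $R$ is a corner of $R$, and the mouth of $C'$ runs from distance 1 to distance 2 from that corner along a wall.*
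2. *$g=(0,a)$, and $C'$ is on the right wall of $R$ with range $[a,c]$, where $c$ is less than the height of the guard of $R$.*

*Proof.* In case 1, the guard is the top-right corner, and the exception in Rule 2 shows that $C'$ is on the right wall. So in both cases $C'$ is on the right wall, with a range $[c',c]$ whose top is below $u$. By the choice of $u$,
$$c<\max\{b,y_g+2\}\le b+1.$$
In case 2 this gives $y_g=a\in[c',c]\subseteq[a,b]$.

In case 1 we also have $c\ge b$, since $c+1$ is the height of the top wall. Hence $c=b$ and $y_g=b-1=c'$. Again $y_g\in[c',c]\subseteq[a,b]$.

In both cases, $C'$ extends through $R$ and $C$ into $Q$ as a rectangle in $P$ that contains $g$. ∎

By (T), it remains to bound the distance between guards of rooms at tree distance 1 or 2.

**Parent and child.** Under Rule 2, the new guard is at least 2 to the right of $g$ and at least 2 above it.

Under Rule 1, the distance is at least $\lambda+|x_g|+(b-y_g)$, where $\lambda\ge1$ and $b-y_g\ge2$. This is at least 4 unless $x_g=0$ and $[a,b]=[y_g+1,y_g+2]$. In that case Lemma 7 shows that $g$ is not an endpoint of a mouth. So $g$ is a corner of $Q$ and was placed by Rule 2. By Lemma 8(1), the guard of the parent of $Q$ sees $C$. This contradicts the use of Rule 1.

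**Tree distance 2.** Let rooms $S_1,S_2$ be joined to a room $Q$ by corridors $C_1,C_2$. Let their guards be $g_1,g_2$, with $g_2$ placed later. Then $S_2$ is a child of $Q$.

Suppose the distance between $g_1$ and $g_2$ is less than 4. A path between them traverses $C_1$, $Q$ and $C_2$, and each traversal has length at least 1. By integrality and Lemma 7:

- $C_1$ and $C_2$ lie on opposite walls of $Q$, say both horizontally;
- each $g_k$ is an endpoint of the mouth of $C_k$ in $S_k$;
- $g_1$ and $g_2$ have the same height.

In particular, $g_2$ was placed by Rule 1. We obtain a contradiction by showing that $g_1$ sees $C_2$.

Suppose first that $S_1$ is also a child of $Q$. Then $g_1$ too was placed by Rule 1. So both ranges start at the common height of $g_1$ and $g_2$, and both extend towards the height of the guard of $Q$. Since $C_1$ was processed first, its range contains that of $C_2$. Hence $g_1$ sees $C_2$.

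Suppose instead that $S_1$ is the parent of $Q$. Then $g_1$ sees $C_1$, so the guard of $Q$ was placed by Rule 2. Use the coordinates of that step, in which $C_1$ has range $[a,b]$. Then $g_1=(0,a)$, the corridor $C_2$ is on the right wall of $Q$, and the guard of $Q$ has height $y^*\ge b>a$. Rule 1 placed $g_2$ at height $a$, so $C_2$ has range $[a,c]$ with $c<y^*$. By Lemma 8(2), $g_1$ sees $C_2$.

All guards are therefore pairwise at distance at least 4. Both rules clearly run in polynomial time. ∎

Both bounds in Theorem 2 are best possible. For an unsatisfiable formula, the polygon of Section 3 has $\operatorname{disp}\le4$ in class III and $\operatorname{disp}\le3+\varepsilon$ in class IV.
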